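\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Sy}{\mathcal S}
\newcommand{\ld}{\mathcal{LD}}

\title{Confluent Reduction Rules for Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Reidemeister moves can be replaced by a finite, terminal and confluent set of local reduction rules on link diagrams in the disk or the sphere. Applied in any order, the rules take every diagram to a canonical diagram of its link. This disproves a conjecture of Sikora and Westbury for classical links, without the auxiliary graphs which their question allows. The same holds for every decidable equivalence of links generated by finitely many tangle moves. No other compact connected oriented surface admits such rules on its link diagrams.
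\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s_intro}

The problem behind this paper is whether a link can be brought to a canonical form by local moves alone, with no search and no strategy. We formulate it for links in thickened surfaces, following Sikora and Westbury \cite{SW}.

Let $F$ be a compact connected oriented surface, and let $\ld(F)$ be the set of unoriented link diagrams in $F$, up to isotopy of $F$. A {\em reduction rule} $T_0\to T_1$ consists of two diagrams with the same endpoints in a compact oriented surface $M_0$. Whenever an orientation preserving embedding $M_0\hookrightarrow F$ cuts $T_0$ out of a diagram, the rule allows us to replace $T_0$ by $T_1$. More generally, $T_1$ may be a linear combination of diagrams over a ring $R$. A set of rules is {\em terminal} if every sequence of reductions is finite, and {\em confluent} if any two elements related by the rules reduce to a common element. We write $\R(\cdots)$ for the submodule of relations generated by given rules or moves.

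\begin{question}[{\cite[Question 9.1]{SW}}]\label{q_SW}
Can one enlarge $\ld(F)$ to a set $\G$ of graphs in $F$, and find finitely many terminal and confluent rules $S_1,\dots,S_d$ on $\G$, so that the inclusion induces an injective map
$$\phi: R\ld(F)/\R(RI,RII,RIII)\to R\G/\R(S_1,\dots,S_d)\,?$$
\end{question}

Sikora and Westbury conjectured that the answer is negative. We determine exactly when the most restrictive choice, $\G=\ld(F)$, is possible.

\smallskip
\noindent{\bf (Disk and sphere)} For classical links the conjecture is false.

\begin{theorem}\label{main}
Let $F=D^2$ or $S^2$. There is a finite set of rules on $\ld(F)$, each replacing one diagram by one diagram, such that
\begin{enumerate}
\item reductions preserve the link type;
\item every sequence of reductions is finite;
\item every link has exactly one irreducible diagram, and for the unknot it is the circle.
\end{enumerate}
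Over any ring these rules are terminal and confluent, and $\phi$ is an isomorphism.
\end{theorem}

In particular, finitely many forbidden patterns single out one diagram of each link. Our rules take place in spheres with holes, as do the annulus rules for webs in \cite{SW}. Disks alone are not enough, see Proposition \ref{disks}.

Besides Reidemeister's theorem, the only result of knot theory which we use is that equivalence of links is decidable. This goes back to Haken and Hemion. It follows, for example, from the computable bound of \cite[Theorem 1.1]{CL} on the number of Reidemeister moves between two connected diagrams of a link. Accordingly, we prove a more general statement. A {\em tangle move} exchanges two given diagrams in a disk which have the same non-empty set of endpoints.

\begin{theorem}\label{general}
Let $\sim$ be the equivalence generated by the Reidemeister moves and finitely many other tangle moves. If $\sim$ is decidable, then there is a finite set of rules satisfying (1)--(3) with $\sim$-classes in place of link types.
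\end{theorem}

\noindent{\bf (Other surfaces)} Here symmetry is an obstruction.

\begin{theorem}\label{other}
Let $F\ne D^2,S^2$ and $R\neq 0$. No terminal and confluent set of $R$-linear rules on $\ld(F)$, finite or not, generates $\R(RI,RII,RIII)$.
\end{theorem}

For these surfaces we do not settle Question \ref{q_SW} with $\G$ larger than $\ld(F)$.

\smallskip
The closest earlier results on links are of a different kind. It is observed in \cite[Section 9]{SW} that the crossing decreasing moves $RI$ and $RII$ are terminal and confluent, and that $RIII$ spoils this. Dynnikov \cite{Dy} simplifies rectangular diagrams of the unknot monotonically, by moves which are not local and which include reversible ones. Lackenby \cite{La} bounds the number of Reidemeister moves by a polynomial for each link type. We claim no efficiency: our rules are very numerous and may increase the number of crossings enormously.

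The analogue of Theorem \ref{general} for words is false. Squier \cite{Sq} found finitely presented monoids with decidable word problem and no finite terminal and confluent presentation. Bauer \cite{Ba} handled all decidable word problems by using extra symbols and rules applied in successive phases. Guiraud and Malbos \cite{GM} showed that finite derivation type, which is a necessary condition for words, ceases to be necessary in higher dimensions.

Our rules run a computation written in the kinks and spirals of the diagram. The difficulty is that every diagram represents some link. Hence the rules must also succeed on diagrams which encode a corrupted computation, many competing computations, or data with no processor. This is a problem of self-stabilization in the sense of Dijkstra \cite{Di}. A related problem, electing a leader in a simply connected part of the triangular grid, is solved in \cite{CDK} under a fairness assumption on the order of moves, which we cannot make. We use the topology of the sphere three times. Its Euler characteristic forces a processor to exist, its simple connectivity lets a processor learn the whole diagram, and the Lefschetz formula forces two processors to meet.

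Sections \ref{s_maps} and \ref{s_normal} prepare the moves and the normal forms. In Section \ref{s_rules} we construct rules for diagrams decorated by labels and counters, and in Section \ref{s_encode} we remove the decorations. Section \ref{s_obstr} contains the negative results.

\section{Maps}\label{s_maps}

Until Section \ref{s_obstr} we fix a decidable equivalence $\sim$ as in Theorem \ref{general}. ``Bounded'' means bounded by a constant depending only on its generating moves. We put $K=16$.

\subsection{Local systems}

A {\em map} is a connected link diagram in $S^2$ with at least one crossing, up to orientation preserving homeomorphism. Its half-edges are {\em darts}. For a dart $d$, let $\sigma d$ be the next dart counterclockwise at its crossing and $\alpha d$ the other half of its edge. The {\em corner of $d$} lies between $d$ and $\sigma d$, and the {\em face of $d$} contains that corner. The darts with a given face form an orbit of $\varphi=\sigma^{-1}\alpha$, whose length is the {\em size} of the face. By checkerboard coloring, the two faces along an edge are distinct.

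A {\em patch} is a connected subgraph of a map, with the other darts at its crossings as loose ends. We regard it as a diagram in its regular neighborhood, which is a sphere with holes. Suppose that darts carry labels from a finite set. A {\em local system} is a finite set of rules whose left sides are labeled patches and which take maps to equivalent maps. In a map, a hole without endpoints is simply a face, so such holes may be placed anywhere when the right side is drawn.

There are finitely many labeled balls of a given radius. Therefore any instruction to modify a ball, depending only on that ball, amounts to finitely many rules. The instruction may require that something be absent from the ball. We describe local systems by such instructions.

A system {\em leads to} a set $\N$ if every maximal sequence of reductions, finite or infinite, passes through $\N$.

\subsection{Tours}

Suppose that darts are colored. A {\em clash} is a pair of distinct darts of the same color which share a crossing, an edge or a face.

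\begin{lemma}\label{rigid}
A colored map without clashes has no non-trivial orientation preserving automorphism.
\end{lemma}

\begin{proof}
The Lefschetz number of an automorphism is $2$, so it takes some cell to itself. The darts of that cell have different colors. Hence the automorphism fixes a dart, and so it fixes all darts.
\end{proof}

A {\em turn} goes from $d$ to $\sigma^{\pm1}d$, and a {\em traversal} from $d$ to $\alpha d$. Choose a spanning tree and a starting dart in a map $H$. The {\em tour} of $H$ is the closed walk around the tree: traverse the current edge if it is in the tree, then turn by $\sigma$, and repeat. It visits every dart and traverses every edge of the tree twice. The same sequence of turns and traversals can be copied in any map $X$, starting from any dart.

The next lemma is a covering argument of the type used in \cite{An,CGN}.

\begin{lemma}\label{cover}
If at each position of the tour and of its copy the faces of the two darts have equal size, then the correspondence of darts is an isomorphism of the underlying plane graphs of $H$ and $X$.
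\end{lemma}

\begin{proof}
The copy defines a function $\psi$ on the darts of $H$ which commutes with $\sigma$, and with $\alpha$ on the edges of the tree. The other edges form a spanning tree of the dual graph. We treat them by induction from its leaves. So let $d$ be a dart with face of size $n$, and suppose that $\psi$ commutes with $\alpha$ on the other edges of this face. Then $\psi d=\varphi^{n-1}\psi\varphi d$. The image face also has size $n$, so $\varphi\psi d=\psi\varphi d$, that is, $\alpha\psi d=\psi\alpha d$.

Thus $\psi$ commutes with $\sigma$ and $\alpha$ and preserves valencies and face sizes. It defines an unbranched covering $S^2\to S^2$, which is a homeomorphism.
\end{proof}

\subsection{Moves with bounded faces}

\begin{lemma}\label{moves}
There are a finite set $\M$ of tangle moves preserving $\sim$ and a constant $K'\geq K$ with the following property. Any two equivalent maps with faces of size $\le K$ are joined by moves from $\M$ through maps with faces of size $\le K'$. At each step some crossing lies outside the disk of the move.
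\end{lemma}

\begin{proof}
A {\em chord} of a diagram $D$ is an arc meeting $D$ exactly at its ends, away from crossings. For a family $C$ of disjoint chords, let $D^C$ be obtained by a move $RII$ along each chord. Adding or deleting a chord is a move $RII$. Since we can add a parallel chord and delete the old one, it does not matter which strand is on top, or in which order chords reach an edge from its two opposite sides.

{\em Step 1: keeping diagrams connected.} Call $C$ a {\em connection} if $D^C$ is a map. Any two connections $C,C'$ are related by additions and deletions through connections. Indeed, if they are disjoint, pass through their union. Otherwise follow a chord of $C'$ from its end to its first intersection with a chord $a\in C$. Add the two chords which run along this segment and then along the two halves of $a$, and delete $a$. This lowers the number of intersections.

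Consider a generating move $T\leftrightarrow T'$ in a disk $\Delta$. In a collar around $\Delta$, join each strand to the next by a chord. We call these chords the {\em fence}, and denote the enlarged disk by $\Delta^+$. Fix chord families $B,B'$ in $\Delta$ connecting all components of $T$, respectively $T'$, to the strands which reach $\partial\Delta$. Let $\M$ consist of $RII$ and the moves $T^B\leftrightarrow T'^{B'}$. When the generating move is applied to a diagram, the fence and these chords can be completed to connections, before and after the move, by the same chords outside $\Delta^+$. Hence equivalent maps are joined, through maps, by moves $RII$ and by fenced moves from $\M$. A fenced move changes only faces contained in $\Delta^+$.

{\em Step 2: keeping faces small.} Call a chord family $C$ on a map $H$ {\em moderate} if each edge carries a bounded number of chord ends and each region of $S^2\setminus(H\cup C)$ has a bounded number of sides. Then the faces of $H^C$ have bounded size. Number the sides of a face $1,\dots,n$, starting at a base corner. The {\em ladder} of the face consists of nested chords joining sides $i$ and $n+1-i$, for $i\le n/2$. A {\em rough ladder} is a nested family whose $i$-th chord ends within $10$ places of these two sides, and whose cardinality is within $10$ of $n/2$. A choice of a rough ladder in every face is moderate.

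A rough ladder can be changed into the ladder through moderate families: for $t=1,2,\dots$, delete the rough chords of index $\le t+10$ and add the $t$-th chord of the ladder, if there is one. A ladder without its first chord is a rough ladder for the next base corner. So the base corners can be changed too.

We now follow the sequence from Step 1 with a ladder in every face. Before a fenced move, delete the boundedly many chords ending on edges which meet $\Delta^+$, and push the others off $\Delta^+$. After the move, add the missing chords. For a move $RII$ along a chord $c$, choose the base corner so that the numbers of the sides joined by $c$ add up to $n+1$ or $n+2$. The ladder is then disjoint from $c$. Once $c$ is added, the other chords form a rough ladder in every face of the new map, and we straighten these. The inverse move is treated by reversing this procedure. Finally, the first and last maps have faces of size $\le K$, so their ladders can be added or deleted one chord at a time with bounded faces throughout.
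\end{proof}

\section{Normal forms}\label{s_normal}

\subsection{Diagrams of runs}

A {\em two-stack automaton} has finitely many states, symbols and transitions. Each transition goes from a state to a state, and pushes or pops a specified symbol on the left or the right stack. There are distinct initial and final states; no transition enters the former or leaves the latter. A {\em run} is a legal sequence of transitions from the initial to the final state which begins and ends with empty stacks. We give every symbol a sign.

Place the transitions of a run in order on an oriented circle in $S^2$. Join each push to the matching pop by a chord, on the left of the circle for the left stack and on the right for the right stack. This is the usual picture of a run, see for example \cite{Bo}. The chords are disjoint. Contract each of them to a crossing. Its darts are, in cyclic order, the incoming and outgoing darts of the push and the incoming and outgoing darts of the pop. Let the strand through the two incoming darts be on top if the symbol is positive, and below otherwise. We obtain a map, the {\em diagram of the run}. The arc from the last transition to the first is its {\em root edge}.

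\begin{proposition}\label{automaton}
There is a two-stack automaton such that all diagrams of runs have faces of size $\le K$, and every $\sim$-class of non-empty diagrams contains the diagram of exactly one run.
\end{proposition}

\begin{proof}
A {\em code} is a non-empty legal sequence of stack operations with the two symbols $+,-$, beginning and ending with empty stacks. Every map is the diagram of a code: smooth its crossings so as to get a single circle (a Jordan trail, \cite{Ka}) and record them as chords. Select from every class its first code, ordering codes by length and then lexicographically. The set of selected codes is decidable.

The automaton guesses a code letter by letter, performs it on the stacks, and writes a copy of it on the tape of a Turing machine. The tape is kept on top of the two stacks, in {\em auxiliary} symbols and between end markers. To perform a letter on one stack, the automaton first moves the whole tape to the other. At the end it checks that the code is selected and erases the tape. Apart from the guesses it is deterministic, so its runs correspond bijectively to the selected codes.

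A {\em moment} of a run is a gap between transitions, or its beginning or end. For each stack, group the moments according to the occurrence of a symbol which is on top, the empty stack giving one more group. These groups are the faces on the corresponding side of the circle, and their moments give the sides of the faces.

At each moment insert two operations on the left stack and then two on the right, all with a new auxiliary symbol. Within a group of $n$ moments, let the first $n$ operations inserted on its stack be pushes and the last $n$ be pops. An automaton can enforce exactly this pattern. It keeps a bit for each stack, telling whether the pops have begun in the current group. It saves the bit with each old symbol pushed and restores it when that symbol is popped. Pushes and pops are equal in number because the old symbol must be exposed again, and the stacks must end empty. In the new run, a group consists of at most two stretches of at most four moments.

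Finally, replace each auxiliary symbol by two symbols of opposite signs, pushed and popped consecutively. Faces now have size $\le 16$. The auxiliary chords come in parallel pairs of opposite signs. These cancel by $RII$ and leave the diagram of the selected code.
\end{proof}

We fix such an automaton.

\subsection{Recognizing runs}

An {\em inscription} on a dart consists of a transition and the word ``incoming'' or ``outgoing''. The diagram of a run is inscribed in the obvious way. In an arbitrary inscribed map, call an edge {\em correct} if its two faces have size $\le K$ and satisfy the following conditions.
\begin{enumerate}
\item[(i)] Each of their edges has an outgoing and an incoming dart. Either the transition of the former ends in the state where that of the latter starts, or these two states are final and initial. In the second case we speak of a {\em root edge}.
\item[(ii)] Each of their crossings, with its inscriptions, is a contracted chord joining a push and a pop of the same symbol on the same stack, as above.
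\item[(iii)] Each of the two faces has exactly one {\em mark}. Here a crossing marks the corner between the outgoing dart of its push and the incoming dart of its pop, and a root edge marks both of its faces.
\end{enumerate}
All edges in the diagram of a run are correct. The {\em successor} of a correct edge is the edge which leaves through the outgoing dart paired with its incoming dart. Different correct edges have different successors.

\begin{lemma}\label{recognize}
Let $e_0,\dots,e_m$, $m\ge1$, be successive edges of an inscribed map. Suppose that $e_0,\dots,e_{m-1}$ are correct, and that $e_0$ and $e_m$ are the only root edges in the list. Then $e_m=e_0$, the list contains all edges, and the map is the inscribed diagram of a run.
\end{lemma}

\begin{proof}
Consider one side, left or right, and let $f_0$ be the face on that side of $e_0$. We show by induction that the transitions passed so far are legal, and that if the stack of that side holds the symbols pushed at crossings $v_1,\dots,v_j$, then the current face on that side is $f_j$. Here $f_i$ is the face marked by $v_i$, and $f_{i-1}$ lies at the opposite corner of $v_i$.

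An operation on the other stack does not change the current face. A push takes us into the marked corner of its crossing. At a pop we leave the marked corner of a crossing $v$. By (iii), $j\ge 1$ and $v=v_j$. So the pop is legal and we enter $f_{j-1}$.

On one side, $e_m$ has the same face as $e_{m-1}$. That face is some $f_j$ and is marked by $e_m$. By (iii), $j=0$ and $e_m=e_0$. Condition (iii) for the other face of $e_0$ shows that the other stack is empty too. Hence we have a run, and each crossing met is passed twice, by a matching push and pop. All four of its darts are used. Since the map is connected, it contains nothing else.
\end{proof}

\section{Reduction rules for decorated maps}\label{s_rules}

\subsection{Decorations}

In a {\em decorated map} every dart $d$ carries $k$ {\em counters}, with values in $\Z_{\ge0}$, and a label consisting of
\begin{itemize}
\item an inscription, and one of the colors $0,\dots,K+3$;
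\item two {\em residues} $w(d),x(d)\in\Z/3$;
\item a {\em thread bit} and a {\em seal bit};
\item possibly a {\em head}, in one of finitely many states.
\end{itemize}
The heads are our processors. One state is {\em asleep}, and another is the {\em restart} state. The other states and the number $k$ are chosen in Lemma \ref{machine}. An edge is {\em threaded}, or {\em sealed}, if the corresponding bit is $1$ on both its darts. To {\em clear} a crossing is to set its four thread bits to $0$.

Rules on decorated maps may test whether nearby counters vanish and may change them by $\pm1$. They change the diagram only by moves from $\M$, and all counters at deleted or created crossings must be zero.

Triangulate $S^2$ by joining each corner to the center of its face. Let $z$ be the $1$-chain over $\Z/3$ to which each dart $d$ contributes $w(d)$ times the segment at its corner and $x(d)$ times its edge, both directed away from $d$'s crossing. The {\em charges} of faces and crossings are the coefficients of
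$$\sum(\text{centers})-\sum(\text{crossings})-\partial z.$$
By Euler's formula,
\begin{equation}\label{gauss}
\text{the total charge is } 2\ne 0 \text{ in } \Z/3 .
\end{equation}
Charge can be pushed along any path by changing the residues on it. The residues $w$ are a version modulo $3$ of the states of \cite{Ka}.

A decorated map is {\em standard} if it is the inscribed diagram of a run, decorated as follows. All colors, thread bits, counters and residues $x$ are $0$. The residue $w$ is $1$ at the corners marked by crossings and at the two corners next to the incoming dart of the root edge, and $0$ elsewhere. The only head is asleep on that dart. The seal bits are $0$ on the root edge and $1$ elsewhere. Then only the crossing of the head is charged. Each class of non-empty diagrams has exactly one standard map.

These prescriptions make sense on any correct edge. Call an edge {\em finished} if it is correct and its two darts are decorated as prescribed.

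\subsection{The rules}

Fix $r\ge K'$ so large that each move in Lemma \ref{moves} takes place in the ball of radius $r$ about a crossing outside its disk, and leaves this ball connected.

Let the face of a dart have size $n>K$. A {\em cut} at this dart is a move $RII$ along the boundary of the face, between the side of the dart and the side six places further on. It splits the face into faces of sizes $7$ and $n-5$, creates a bigon, and adds four sides in total to other faces. Hence it lowers
$$\Phi=\sum_{\text{faces } f}\max(0,\ \mathrm{size}(f)-7).$$
We keep the value of $z$ along the subdivided edges, and push the charges of the $7$-gon, the bigon and the two new crossings into the $(n-5)$-gon. The latter then has the charge of the old face, and other charges are unchanged. The new darts carry no heads and their bits are $0$.

Cuts, together with the recolorings and edits defined below, are {\em alterations}. An alteration takes place within distance $r$ of a crossing. As a side effect, it clears all crossings within distance $2r$ of that one and restarts all heads there, except a head which is making an edit.

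A head can perform the following {\em actions}.
\begin{description}
\item[Turn] Move from $d$ to $\sigma d$ or to $\sigma^{-1}d$.
\item[Traverse] Move from $d$ to $\alpha d$, changing $x(d)$ so that the charge of the crossing travels with the head. A {\em plain} traversal clears the crossing of arrival. A {\em laying} traversal does the same and then threads the edge used. A {\em following} traversal leaves all thread bits alone if the edge is threaded, and is plain otherwise; it reports which case occurred.
\item[Clear] Clear the current crossing.
\item[Inspect] If the face of $d$ has size $>K$, cut it. Otherwise, if $d$ is in a clash, {\em recolor} $d$ so that it is in none; at most $K+3$ colors have to be avoided. Otherwise report the size of the face, whether $d$ is on the upper strand, and the label of $d$ without the head.
\item[Edit] Change the ball of radius $r$ in a specified way, making at most one move from $\M$ and changing any labels other than heads. An edit is carried out only if the faces meeting the ball have size $\le K'$, the head's crossing survives, the ball stays connected, and no face or other crossing becomes charged.
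\item[Sleep] Set the counters of $d$ to zero and fall asleep.
\end{description}

The system $\Sy$ consists of the following rules. The first three are {\em repairs}.
\begin{enumerate}
\item[(R1)] A charged face of size $\le K'$ pushes its charge to one of its crossings.
\item[(R2)] A charged crossing without a head receives one, in the restart state.
\item[(R3)] Of two heads within distance $3r$, one is removed, and the charge of its crossing is pushed to the crossing of the other.
\item[(C)] A face of size $>K'$ is cut.
\item[(U)] A sealed edge is unsealed, unless it is finished and its successor is sealed or is a root edge.
\item[(W)] A sleeping head is restarted, unless it is on a finished root edge with sealed successor.
\item[(H)] A head which is neither asleep nor {\em blocked} makes the next step of its program. It is blocked if within distance $3r$ there is another head, another charged crossing, or a charged face of size $\le K'$.
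\end{enumerate}
For use in the disk, let $\Sy^+$ be $\Sy$ together with {\em free waking}: any sleeping head may be restarted. Consider the lexicographically ordered triple
$$\mu=(\#\text{charged faces},\ \#\text{charged crossings without heads},\ \#\text{heads}).$$
Repairs lower $\mu$, and all other rules preserve it.

\subsection{The program}

A {\em program} is a total computable function which takes a memory value in $\Z_{\ge 0}$ and a report, and returns a new memory value and an action. A head may be found in any state, so we need a variant of Davis's machines which halt from all configurations \cite{Da}. The finite sets of actions and reports do not depend on the states of heads or on $k$.

\begin{lemma}\label{machine}
For any program one can choose $k$, the states and the steps (H) with the following property. From any awake state and any counter values, an undisturbed head performs an action after finitely many steps, and from then on obeys the program, with some memory value. A restart sets the memory to $0$.
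\end{lemma}

\begin{proof}
The head is a register machine which uses the counters of its dart. To move, it sets the counters of the target dart to zero, transfers its own counters there unit by unit, and then moves in one step. It leaves zeros behind.

Code the program as a function $P$ on integers. By Kleene's normal form there is a primitive recursive $g$ such that $g(a,t)$ is $0$ for $t$ below some threshold and is $P(a)+1$ from then on. Evaluate $g$ by a loop program \cite{MR} which first clears its work registers and preserves its inputs. Each loop counts down a register which its body does not touch, so the loop program halts from any instruction and any register contents. To compute $P(a)$, increase $t$ and evaluate $g(a,t)$ until it is positive. This halts from any configuration, and is correct when started from its beginning.
\end{proof}

Call a decorated map {\em clean} if it has one head, its faces have size $\le K$, only the head's crossing is charged, all seal and thread bits are $0$, and all counters away from the head vanish.

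\begin{lemma}\label{plan}
From a clean map and the position of its head one can compute a list of actions, ending with sleep, which produces a standard map. No rule other than (H) is applicable while the list is being carried out.
\end{lemma}

\begin{proof}
Search for a sequence of moves as in Lemma \ref{moves} ending at the diagram of a run. For each move, the head walks to a nearby crossing outside its disk and makes it by an edit, pushing all charge to its own crossing. Faces never exceed size $K'$. Then the head walks to the incoming dart of the root edge.

It now makes a tour, and after that goes once backwards along the circle of the run. Since it carries charge $2$, the change of residues caused by these two closed walks is known in advance and represents a cycle. Subtract this change and the present residues from the standard residues. The result represents a cycle as well. As $H_1(S^2;\Z/3)=0$, it is a sum of boundaries of triangles and of changes of $x$ on single edges which do not affect $z$. During the tour the head adds these terms by edits, and writes the standard inscriptions and colors.

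On the backward walk it seals each edge other than the root edge, just after leaving both its darts. That edge is then finished, its successor is sealed or is the root edge, and its decoration does not change again. So (U) never applies. The head ends on the incoming dart of the root edge and sleeps.
\end{proof}

List effectively one colored map $H$ from each isomorphism class, each with a fixed tour $W_H$. A {\em guess} is a pair $(H,i)$, where $i$ is a position on $W_H$. Fix a computable sequence in which every guess occurs infinitely often. The program tries these guesses in turn, as follows.

\smallskip
\noindent{\em Phase 1.} Assume that the head is at position $i$ of $W_H$, and walk back to the start of $W_H$ using plain traversals.

\smallskip
\noindent{\em Phase 2.} Repeat the following {\em round}. Clear the current crossing. Go out along $W_H$, with a laying traversal the first time an edge of the tree is used and a following traversal the second time. Come back along $W_H$ with following traversals, inspecting at every position.

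If an inspection disagrees with $H$ in color, face size or upper strand, walk along $W_H$ to position $i$ using plain traversals, and take the next guess. If all inspections agree and all edges on the way back were threaded, the round is {\em successful}, and Phase 3 begins.

\smallskip
\noindent{\em Phase 3.} Go along $W_H$, setting all seal and thread bits to $0$ by edits. Go along it again and record all labels, allowing for the effect of the head's own moves. If the record, with zero counters, describes a clean map, carry out the list of Lemma \ref{plan}. Otherwise sleep.

\smallskip
The memory holds the number of the guess, the phase, the position, whether an unthreaded edge has been met on the way back, the record, and the remaining list. The value $0$, and any meaningless value, stands for the start of the first guess. Whatever the memory contains, Phase 3 ends in sleep after finitely many actions, unless the head is restarted. Edits and sleep occur only in Phase 3. This completes the definition of $\Sy$.

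\subsection{Proving termination and confluence}

\begin{lemma}\label{irreducible}
The irreducible decorated maps of $\Sy$ are exactly the standard ones.
\end{lemma}

\begin{proof}
No rule applies to a standard map. Conversely, in an irreducible map no face is charged, by (C) and (R1). By (\ref{gauss}) and (R2) there is a head. It is not blocked, since no repair applies, so it is asleep. By (W) it lies on a finished root edge $e_0$ with sealed successor. By (U), the edges which follow $e_0$ are sealed and finished until a root edge is reached. One is reached, because different correct edges have different successors. By Lemma \ref{recognize} the map is the diagram of a run and all its edges are finished.
\end{proof}

The next lemma allows for other heads which change the map during a round.

\begin{lemma}\label{alone}
Suppose that a head $A$ performs a whole successful round for $H$, and that no repairs occur meanwhile. Then at its end $A$ is the only head, the colored map is $H$, its faces have size $\le K$, and only the crossing of $A$ is charged.
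\end{lemma}

\begin{proof}
The {\em territory} of $A$ is the component of its crossing in the graph of threaded edges. After the initial clearing it is a single crossing. We claim that it never contains another head, and that it gains edges only through laying traversals of $A$.

A laying traversal of $A$ adds at most the crossing of arrival, which carries no other head because $A$ is not blocked. Another head cannot enter along a threaded edge, since it starts outside the territory. If it arrives at a crossing of the territory in any other way, it clears that crossing. This is not the crossing of $A$, by blocking, so it drops out of the territory. The edge which the other head may then thread is disjoint from the territory. Alterations only remove threads. This proves the claim.

Let $X$ be the colored map at the time $t$ when $A$ starts back. From then on the territory does not grow, and $A$ stays in it. So each crossing $v$ visited on the way back has been in the territory ever since $t$. In that interval no alteration has occurred within distance $2r$ of $v$: it would have removed $v$ from the territory or, if $A$ was at $v$, restarted $A$. Hence the way back, and all its inspections, are the same as they would be in $X$.

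By Lemma \ref{cover}, $X\cong H$. Thus all crossings were in the territory at time $t$, and $A$ is the only head. No inspection made a cut, so all faces have size $\le K$, and there has been no alteration anywhere since $t$. Finally, $A$ visited every dart without being blocked, so nothing else is charged.
\end{proof}

\begin{proposition}\label{leads}
Both $\Sy$ and $\Sy^+$ lead to the set of standard maps.
\end{proposition}

\begin{proof}
Finite maximal sequences are covered by Lemma \ref{irreducible}. Consider an infinite one. We repeatedly discard initial segments. Since repairs lower $\mu$, we may assume that there are none. Then the finite set of heads is constant. By Lemma \ref{machine} we may assume that all actions obey the program.

If some head performs a whole successful round, then by Lemma \ref{alone} the first tour of Phase 3 makes the map clean. Only finitely many applications of (U) can intervene. By Lemma \ref{plan} a standard map is reached.

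Suppose that no head does so. Then each head is in Phase 3 at most once, on account of its initial memory. So we may assume that there are no edits and that no head falls asleep. Now $\Phi$ never increases, so there are finitely many cuts. After the last cut each recoloring lowers the number of clashes. There are also only finitely many unsealings and wakings. Hence we may assume that the colored map $X$ is constant, that no head is restarted, and that all reductions are steps (H).

Call a head {\em active} if it makes infinitely many steps. There is at least one. A failed guess brings the head back to the dart where that guess began. Every guess occurs infinitely often, and a true guess never fails. So an active head eventually keeps one guess forever. Its inspections then agree with $H$, and the guess is true by Lemma \ref{cover}. Thus every active head eventually runs back and forth along the image of $W_H$ under an isomorphism $H\to X$ of colored maps.

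These heads inspect all darts and recolor none, so $X$ has no clashes. By Lemma \ref{rigid} the isomorphism is unique, and all active heads use the same walk. Regard the positions on it as an interval of integers. Two heads which run from end to end of this interval, one unit move at a time, must at some time have the same position. Blocking forbids this. Likewise, an inactive head eventually stands still and would block an active one. Therefore there is only one head. Nothing disturbs its threads, so its next round is successful. This is a contradiction.
\end{proof}

\section{Reduction rules for link diagrams}\label{s_encode}

We remove the decorations in two stages. At each stage we encode the given rules one by one, and add {\em cleaning rules}, independent of them, for maps which are not encodings.

\subsection{Removing counters}

A {\em layer} is the following diagram in an annulus, with two outer and two inner ends. One strand is radial. The other spirals from the outer to the inner boundary and passes over the first twice. The spiral can be lifted off, whatever lies in the hole. So {\em removing} a layer, that is, replacing it by two disjoint arcs, preserves the link type. We give the eight darts of a layer eight new {\em special} labels. Then distinct layers in a labeled map have no common crossing. Crossings outside layers are {\em ordinary}.

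A layer is {\em empty} if its inner ends are joined to each other. It is {\em filled} if they are joined to the outer ends of another layer, spiral to spiral. Otherwise it is {\em broken}. A {\em tower} is a maximal chain of layers, each filled by the next. Such a chain cannot be cyclic, since the two edges between the crossings of a layer form a circle separating its inner ends from its outer ends. The first layer of a tower is its {\em top}. A tower is {\em broken} if its last layer is.

Encode a decorated map by inserting $k$ unbroken towers, in order, into each dart, with their spiral ends towards its crossing. A counter of value $n$ becomes a tower of $n+1$ layers.

\begin{lemma}\label{counters}
Suppose that a system on decorated maps leads to a set $\N$ in which all counters vanish. Then there is a local system on labeled maps which acts on encodings exactly as the given one does, and leads to the encodings of $\N$.
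\end{lemma}

\begin{proof}
A {\em long edge} leaves an ordinary crossing and passes through a string of towers, entering and leaving each by the outer ends of its top. It is {\em proper} if it reaches an ordinary crossing after exactly $2k$ towers, directed as in an encoding. These towers may be broken. Properness is a local condition. The cleaning rules are:
\begin{enumerate}
\item[(a)] Replace all special labels at an ordinary crossing by non-special ones.
\item[(b)] Remove a broken layer.
\item[(c)] Remove the top of a tower which is not on a proper long edge. If no crossing would remain, use a one-crossing unknot with non-special labels instead.
\item[(d)] Make an edge which joins ordinary crossings directly into a proper long edge, with empty tops.
\end{enumerate}
The maps to which none of these applies are exactly the encodings.

A given rule is encoded as follows. We require that the crossings of its patch be ordinary and free of special labels, that all their long edges be proper, and that no top on these long edges be broken. A counter is read as zero if its top is empty, and as non-zero if its top is filled. It is changed by adding a top or removing a filled top. Tangle moves are made away from the towers of surviving crossings.

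Order lexicographically the following five numbers: the number of ordinary crossings with a special label; $1$ if there is no ordinary crossing and $0$ otherwise; the number of broken layers; the number of darts at ordinary crossings whose long edge is improper; the number of layers in towers not on proper long edges. Encoded rules preserve this list, and (a), (c), (d) lower it. (If a removal creates a new layer, then the first entry drops.) Rule (b) lowers it too, except that it may preserve it when it shortens a broken tower of at least two layers.

So in an infinite sequence we may assume that only encoded rules and such shortenings occur. There are infinitely many of the former. Cut out every tower, joining its two outer ends and, if it is broken, also the two inner ends of its last layer. This leaves finitely many connected pieces. Each encoded rule acts on one piece, so some piece is acted on infinitely often.

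Decorate that piece at the start of the sequence. An unbroken tower gives its counter the usual value. A broken tower gives its counter its number of layers. At a crossing with a special label or an improper long edge, set all counters to $1$ and replace special labels arbitrarily. No encoded rule touches such a crossing.

Now imitate each encoded rule by the given rule, and ignore the shortenings. This is legitimate, since the counter of a broken tower is always at least its number of layers, and is only ever read as non-zero. We obtain an infinite sequence of the given system, so it passes through $\N$. At that time all counters vanish. Hence the piece has no broken towers, improper long edges or special labels, and the whole map is its encoding.

A finite maximal sequence ends at the encoding of an irreducible decorated map, which belongs to $\N$.
\end{proof}

\subsection{Removing labels}

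A {\em kink} is a crossing with a loop edge. Assign to the labels distinct words of a fixed length $m\geq 1$ in $+,-$. Encode a labeled map by inserting $m$ kinks on the left of each dart, with signs spelling its label.

\begin{lemma}\label{labels}
Suppose that a local system leads to a set $\N$ in which some label never occurs. Then there is a local system on unlabeled maps which acts on encodings exactly as the given one does, and leads to the encodings of $\N$.
\end{lemma}

\begin{proof}
Now call a crossing ordinary if it is not a kink. A long edge joins ordinary crossings through kinks, and is proper if it encodes two labels. Encode each given rule, requiring that the crossings of its patch be ordinary and all their long edges proper. Add three cleaning rules. Remove one of $2m+1$ consecutive kinks. Replace an improper long edge with at most $2m$ kinks by a proper one. Replace a map consisting only of kinks, at most $2m$ of them, by an encoded one-crossing map.

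Again, the maps to which no cleaning rule applies are the encodings. Consider the list: $1$ if there is no ordinary crossing and $0$ otherwise; the number of improper long edges; the number of kinks not on proper long edges. Cleaning rules lower it and encoded rules preserve it. So an infinite sequence eventually uses only encoded rules. Decode it, putting the unused label on the darts of every crossing with an improper long edge. No rule touches these crossings. The decoded sequence passes through $\N$, so there are no such crossings, and the claim follows as before.
\end{proof}

Apply the two lemmas to $\Sy$ and $\Sy^+$. Any label of non-zero color serves as the unused one. We get local systems $\overline{\Sy}\subset\overline{\Sy}{}^+$ on unlabeled maps. Both lead to the encoded standard maps, which we call {\em standard diagrams}. Each class of non-empty diagrams contains one standard diagram, and it is irreducible for $\overline{\Sy}$. In particular, $\overline{\Sy}$ is terminal on maps. The faces of all standard diagrams have size at most some constant $K''$.

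\subsection{Diagrams in the sphere}

Let $\overline{\Sy}$ act on all of $\ld(S^2)$. A patch is connected, so a rule acts on one connected component, the others lying in the holes. A diagram represents the split union of the links of its components. Hence the rules preserve $\sim$. We add two more kinds of rules.
\begin{enumerate}
\item[(O)] Replace a component which is the standard diagram of the class of the unknot by a circle without crossings.
\item[(J)] Take a neighborhood of a circle without crossings, or of the whole boundary of a face of size $\le K''$ of a component. Take also a disjoint neighborhood of a crossing or of another such circle. Suppose that they are joined by a band which misses the diagram, and lies in the chosen face if there is one. Then make a move $RII$ along the band.
\end{enumerate}
The two parts in (J) belong to different components. Indeed, a crossing of the first component which can be reached inside the chosen face lies on its boundary. So (J) lowers the number of components. Between applications of (J), each component undergoes finitely many reductions. Thus the rules are terminal.

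In an irreducible diagram every component is a standard diagram or a circle. If there were two components, some two would be adjacent and (J) would apply. So a non-empty irreducible diagram is the circle or the standard diagram of another class. This proves Theorem \ref{general} for $S^2$.

\subsection{Diagrams in the disk}

View a diagram in $D^2$ as a diagram in $S^2$ which misses a point $\infty$. The surfaces of all our rules are thin neighborhoods and can avoid $\infty$. So the rules apply as before. It remains to bring $\infty$ into a canonical face.

The {\em pocket} of a head is the monogon of the first kink encoding the label of its dart. We use the freedom to place holes. For every encoded rule (H), take as its patch a large ball about the head, and draw the right side so that all holes without endpoints lie in the pocket. The encoded rules (U) and free waking only change signs of kinks, so we draw them as crossing changes.

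Keep all the rules used for the sphere, and add:
\begin{enumerate}
\item[(P)] The encoded free waking rules, with the hole inside the pocket filled by a disk.
\end{enumerate}
If the whole diagram is standard, then (P) applies exactly when $\infty$ is not in the pocket.

Suppose that there is an infinite sequence of reductions. Eventually (J) and (O) no longer occur, and some component is reduced infinitely often. Reductions of other components leave it unchanged as a subset of the disk. As a map it follows $\overline{\Sy}{}^+$, so it is standard infinitely often.

Between two such times its head is woken, and afterwards only (H) and (U) occur. The head visits every dart before making any move from $\M$. Since the patches are large, at some step the face containing $\infty$, which has size $\le K''$ until it is first touched, is a hole without endpoints. After that step $\infty$ is in the pocket, and all later steps keep it there. When the component is next standard, neither $\overline{\Sy}$ nor (P) applies to it. This is a contradiction.

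So the rules are terminal. A non-empty irreducible diagram is the circle, or a standard diagram of another class whose outer face is the pocket. This proves Theorem \ref{general} for $D^2$.

\begin{proof}[Proof of Theorem \ref{main}]
Only the linear statement remains. By (2), diagrams have ordinal ranks which decrease under reductions. A reduction of a linear combination lowers the finite multiset of ranks in its support, so the rules are terminal on $R\ld(F)$. Extend linearly the function taking a diagram to its irreducible form. The extension is invariant under reductions and fixes irreducible combinations, which gives confluence. By (1) and (3), its kernel equals both $\R(RI,RII,RIII)$ and the submodule generated by the rules.
\end{proof}

\section{Obstructions}\label{s_obstr}

Let $R\ne0$, and suppose that terminal and confluent $R$-linear rules on $\ld(F)$ generate $\R(RI,RII,RIII)$. By \cite[Theorem 2.3]{SW}, the irreducible diagrams form a basis of the quotient. The quotient is free on the links in $F\times I$. Hence every link has exactly one irreducible diagram.

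\begin{proof}[Proof of Theorem \ref{other}]
The surface $F$ has an orientation preserving involution $h$ with an interior fixed point $p$ which acts non-trivially on $H_1(F)$. To get it, take the hyperelliptic involution of the closed surface of the same genus $g$, and remove pairs of interchanged disks and at most one invariant disk. Choose a loop $\delta$ at $p$ with $a=[\delta]-h_*[\delta]\ne0$.

Take $n>4g+4$ generic arcs in $F\times I$, with ends on $p\times I$, whose projections are homotopic to $\delta$. Together with their images under $h\times\mathrm{id}$ they form an invariant link $L=L_1\cup\dots\cup L_n$. Orient each component so that its class is $a$. Let $\ell_{ij}$ be the sum of the signs of the crossings between $L_i$ and $L_j$; it is an isotopy invariant. Passing the $i$-th arc through the $j$-th, and doing the same to their images, changes $\ell_{ij}$ by $\pm4$, at will, and changes no other of these numbers. So we may assume that the $|\ell_{ij}|$, $i<j$, are non-zero and distinct.

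Let $D$ be the irreducible diagram of $L$. It is connected. The diagram $h(D)$ is also irreducible and represents $L$. Hence some $h'$ isotopic to $h$ preserves $D$. Since $h'$ respects the numbers $|\ell_{ij}|$, it preserves each component. Since $h'_*a=-a\ne a$, it reverses each of them. So it acts on the cyclic sequence of darts of each component as a reflection, and its square fixes all darts.

Cap off a regular neighborhood of $D$ with disks. The resulting closed surface has genus $\le g$. The automorphism of $D$ extends to an orientation preserving involution of this surface, with a fixed point on every component of the link. By the Riemann--Hurwitz formula there are at most $2g+2$ fixed points. Each lies on at most two components. Thus $n\le4g+4$, a contradiction.
\end{proof}

\begin{proposition}\label{disks}
For $F=D^2$ or $S^2$, no finite terminal and confluent set of rules on $\ld(F)$, all taking place in disks, generates $\R(RI,RII,RIII)$.
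\end{proposition}

\begin{proof}
Let $c$ exceed the total number of crossings, arcs and circles in each left side. Let $N$ be the irreducible diagram of a knot with crossing number $>c$. Place three copies of $N$ side by side, and surround the $i$-th by $n_i$ concentric circles, where $n_i>c$ is even. We claim that this diagram is irreducible. The proposition follows, since the triples $(n,n,n+4)$ and $(n,n+2,n+2)$ give different diagrams of one link.

Suppose that a disk $\Delta$ cuts out a left side. It contains no whole copy of $N$, and therefore no whole circle. If it meets no copy of $N$, the left side consists of disjoint arcs. Such a pattern also occurs in $N$, after an isotopy of one edge.

If $\Delta$ meets a copy of $N$, it misses one of the surrounding circles and so lies inside the outermost one. Erase everything outside that circle. The complement of $\Delta$ is connected, so consecutive members of the nested family can be joined by bands missing $\Delta$. The band sum of the two outermost circles bounds an empty disk, and adding it to the next member is an isotopy of that member. By induction, the band sum of the whole family is isotopic to $N$. It meets $\Delta$ in the same left side. In both cases $N$ is reducible, a contradiction.
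\end{proof}

This proof depends on split links.

\begin{question}
Do rules in disks suffice for diagrams of knots?
\end{question}

\end{document}
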